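\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathscr D}
\newcommand{\OO}{\mathcal O}
\newcommand{\hm}{h^{\mathrm{(m)}}}
\newcommand{\hd}{h^{\mathrm{(d)}}}
\newcommand{\Jm}{J^{\mathrm{(m)}}}
\newcommand{\Jd}{J^{\mathrm{(d)}}}
\newcommand{\Jmd}{J^{\mathrm{(md)}}}
\newcommand{\pcl}{p^{\mathrm{MD}}}
\newcommand{\vp}{\widetilde p}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rk}{Remark}

\title{The attractive mean-field monomer-dimer model.\\ A short proof of the exact solution.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variational formula, the phase diagram and the critical exponents of the attractive monomer-dimer model on the complete graph, due to Alberici, Contucci and Mingione, are derived by a short elementary argument. The entropy, as a function of the monomer density, has a negative fourth derivative. This puts the variational problem in a Landau form valid for all values of the parameters. The exponents follow from the first and second order conditions at a maximum point, and a reflection inequality extends the computation to the coexistence curve.
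\end{abstract}

\section{Introduction and results}

A monomer-dimer configuration on a graph is a matching: its edges are the dimers and the unmatched vertices are the monomers. Heilmann and Lieb \cite{HL} showed that the hard-core constraint by itself produces no phase transition. Alberici, Contucci and Mingione \cite{ACM} added an attraction between particles of the same kind and solved the resulting model on the complete graph. Their solution underlies the later study of the fluctuations \cite{ACFM,Chen}; see \cite{Rev} for a review.

The solution consists of two theorems, numbered 2 and 3 in the arXiv version of \cite{ACM}. The first expresses the limiting pressure as the maximum of a function $\vp(m)$ of the monomer density. The second describes the maximum point $m^*(h,J)$, where $h$ is the monomer field and $J$ the strength of the attraction. This point is unique and smooth away from a curve $h=\gamma(J)$, called the \emph{wall}, which ends at
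\begin{equation}\label{eq:crit}
(h_c,J_c)=\Big(\frac12\log(2\sqrt2-2)-\frac14\,,\ \frac{3+2\sqrt2}{4}\Big).
\end{equation}
At this point $m^*$ has critical exponent $1/2$ along the wall and the curves tangent to it, and $1/3$ along transversal curves.

Here both theorems are proved in full, as Theorems \ref{thm:pressure} and \ref{thm:exponents}, with the amplitudes as well as the exponents. The proofs use only Stirling's formula, Taylor's formula and the implicit function theorem.

In \cite{ACM} the stationary points of $\vp$ are classified in six cases by means of explicit spinodal curves. The exponents are extracted from a perturbed cubic equation by Cardano's formula, and the wall needs a further case analysis because it is not known there to be $C^2$ up to $J_c$. We avoid all three steps. In suitable affine coordinates $x$ for the density and $(\rho,t)$ for the parameters, the problem is exactly to maximise
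\[
\rho\,x+t\,x^2-W(x),
\]
where $W$ does not depend on the parameters, vanishes to fourth order at $0$, and has $W''''>0$ everywhere. We look only at \emph{global} maximum points. For $t>0$ there is at most one of each sign, so the wall exists by connectedness. The second order condition gives $t=\OO(x^2)$, which determines the dominant terms of the stationarity equation. Finally, comparing $x$ with $-x$ gives $\rho=\OO(t^2)$ on the wall, which can then be treated like any tangent curve.

Several ingredients are known. The count of matchings is classical and is used in \cite{ACM} for the model without attraction. The entropy form of the variational principle is stated in a remark of \cite{ACFM}. The closest earlier work is that of Alberici and Mingione \cite{AM} on a two-population model. They obtain the pressure by counting, locate the critical point at the inflection point of the equation of state, and find the exponent $1/2$ along one straight half-line by a Taylor expansion. Radin and Yin \cite{RY} study a similar one-dimensional problem for exponential random graphs. Expanding to fourth order is Landau's idea, and the sign condition on $W''''$ plays a role like that of the GHS inequality for ferromagnets \cite{EMN}. The contribution of this note is the short route from these ingredients to the complete statement, including the behaviour on the wall.

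Section \ref{sec:md} computes the entropy and Section \ref{sec:imd} the pressure. Section \ref{sec:analysis} treats the maximum points, the wall and the exponents. The Appendix, on which nothing else depends, parametrises the wall and shows that it is analytic at $J_c$.

\section{Monomer-dimer model}\label{sec:md}

\begin{df}
Let $\DD_N$ be the set of matchings of the complete graph on $N$ vertices. A configuration $D\in\DD_N$ has $|D|$ dimers, $M=N-2|D|$ monomers and \emph{monomer density} $M/N$. The \emph{entropy} is the continuous function
\[
s(y):=-y\log y-\frac{1-y}{2}\log(1-y)-\frac{1-y}{2},\qquad y\in[0,1].
\]
\end{df}

\begin{lem}\label{lem:count}
Let $c_N(d)$ be the number of configurations with $d$ dimers and let $y=1-2d/N$. Uniformly in $0\le d\le N/2$,
\[
\log\big(N^{-d}c_N(d)\big)=N\,s(y)+\OO(\log N).
\]
\end{lem}

\begin{proof}
Choosing the $M=N-2d$ monomers and pairing the other vertices gives $c_N(d)=N!/(M!\,d!\,2^d)$. Use $\log n!=n\log n-n+\OO(\log N)$ for $0\le n\le N$. Since $N=M+2d$, the multiples of $\log N$ cancel, and the main term is $-M\log y-d\log(1-y)-d=Ns(y)$.
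\end{proof}

\begin{rk}\label{rk:legendre}
The function
\[
u(y):=-s'(y)=\log y-\tfrac12\log(1-y)
\]
is an increasing bijection from $]0,1[$ onto $\R$. Solving $y^2=e^{2\xi}(1-y)$ gives its inverse,
\[
g(\xi)=\tfrac12\big(\sqrt{e^{4\xi}+4e^{2\xi}}-e^{2\xi}\big).
\]
The concave function $s(y)+\xi y$ is therefore largest at $y=g(\xi)$, and
\begin{equation}\label{eq:pmd}
\pcl(\xi):=-\frac{1-g(\xi)}{2}-\frac12\log\big(1-g(\xi)\big)=\max_{y\in[0,1]}\{s(y)+\xi y\}.
\end{equation}
\end{rk}

\section{Imitative monomer-dimer model}\label{sec:imd}

\begin{df}
Given real parameters $\hm,\hd,\Jm,\Jd,\Jmd$, the \emph{imitative model} has partition function $Z_N=\sum_{D\in\DD_N}e^{-H_N(D)}$, where
\[
-H_N(D)=\hm M+(\hd-\log N)\,|D|+\frac{\Jm}{N}\binom M2+\frac{\Jd}{N}\binom{N-M}{2}+\frac{\Jmd}{N}\,M(N-M).
\]
\end{df}

The last three terms count the pairs of vertices containing two, zero and one monomers. Set
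\[
A:=\tfrac12\big(\Jm+\Jd-2\Jmd\big),\qquad B:=\hm-\tfrac12\hd-\Jd+\Jmd,\qquad C:=\tfrac12\big(\hd+\Jd\big),
\]
and define, for $y\in[0,1]$ and $m\in\R$,
\[
F(y):=s(y)+Ay^2+By+C,\qquad \vp(m):=-Am^2+C+\pcl(2Am+B).
\]

\begin{thm}\label{thm:pressure}
If $A\geq0$, then
\[
\lim_{N\to\infty}\frac{\log Z_N}{N}=\max_{y\in[0,1]}F(y)=\sup_{m\in[0,1]}\vp(m)=\sup_{m\in\R}\vp(m).
\]
If $A>0$, the functions $F$ and $\vp$ have the same global maximum points.
\end{thm}

\begin{proof}
With $y=M/N$ we have $-H_N=-|D|\log N+N(Ay^2+By+C)+\OO(1)$. By Lemma \ref{lem:count}, the configurations of density $y$ contribute $\exp(NF(y)+\OO(\log N))$ to $Z_N$. There are at most $N+1$ possible densities, and every point of $[0,1]$ is within $2/N$ of one of them. Since $F$ is continuous, the first equality follows. Next, by \eqref{eq:pmd},
\[
\vp(m)=\max_{y\in[0,1]}\big\{F(y)-A\,(y-m)^2\big\}.
\]
Hence $\vp(m)\le\max F$ for all $m\in\R$. Equality holds if $m$ maximises $F$ and, when $A>0$, only then.
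\end{proof}

\begin{rk}
The same estimate shows that the densities outside any fixed neighbourhood of the maximum points of $F$ have exponentially small Gibbs probability. A unique maximum point is thus the limit of the mean monomer density.
\end{rk}

\section{Analysis of the solution}\label{sec:analysis}

As in \cite{ACM}, take $\hm=h$, $\Jm=\Jd=J>0$ and $\hd=\Jmd=0$. Then $(A,B,C)=(J,h-J,J/2)$, so every case with $A>0$ is covered up to an additive constant, and
\[
F(m)=F(m,h,J)=s(m)+hm-Jm(1-m)+J/2 .
\]
A \emph{maximiser} is a global maximum point of $F(\cdot,h,J)$ on $[0,1]$, or equivalently of $\vp$. Because $[0,1]$ is compact and $F$ is jointly continuous, maximisers exist and have the following closure property.
\begin{itemize}
\item[(C)] If $(h_n,J_n)\to(h,J)$ and $m_n$ is a maximiser at $(h_n,J_n)$, then every limit point of $(m_n)$ is a maximiser at $(h,J)$.
\end{itemize}

\subsection{Maximum points: normal form and classification}

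The derivative $F'(m)=h+(2m-1)J-u(m)$ tends to $+\infty$ at $0$ and to $-\infty$ at $1$. Maximisers therefore lie in $]0,1[$ and solve $F'(m)=0$, which is the consistency equation $m=g((2m-1)J+h)$. On $]0,1[$,
\[
u'=\frac1m+\frac1{2(1-m)},\qquad u''=-\frac1{m^2}+\frac1{2(1-m)^2},\qquad u'''=\frac2{m^3}+\frac1{(1-m)^3}\geq3 .
\]
In particular, by Rolle's theorem, the consistency equation has at most three solutions.

The zero of $u''$ is $m_c:=2-\sqrt2$. The constants \eqref{eq:crit} are precisely
\[
J_c=\tfrac12u'(m_c),\qquad h_c=u(m_c)-(2m_c-1)J_c ,
\]
so the first three derivatives of $F(\cdot,h_c,J_c)$ vanish at $m_c$. Introduce the coordinates
\[
x:=m-m_c,\qquad t:=J-J_c,\qquad \rho:=h-h_c+(2m_c-1)(J-J_c),
\]
and put $W(x):=F(m_c,h_c,J_c)-F(m_c+x,h_c,J_c)$. Since $F$ is affine in $(h,J)$, we have the exact identity
\begin{equation}\label{eq:landau}
\Phi(x):=F(m_c+x,h,J)-F(m_c,h,J)=\rho\,x+t\,x^2-W(x).
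\end{equation}
We also call $x$ a maximiser when $m_c+x$ is one. Every maximiser satisfies
\begin{equation}\label{eq:conditions}
W'(x)=\rho+2tx,\qquad W''(x)\geq2t .
\end{equation}

The function $W$ and its first three derivatives vanish at $0$, and $W''''(x)=u'''(m_c+x)\ge3$. Taylor's formula with Lagrange remainder gives, for all $x\neq0$ in the interior of the domain,
\begin{equation}\label{eq:global}
x\,W'''(x)>0,\qquad W''(x)>0,\qquad W'(x)/x\geq x^2/2 .
\end{equation}
With $\kappa:=u'''(m_c)/6=(24+17\sqrt2)/12$, it also gives, as $x\to0$,
\begin{equation}\label{eq:local}
W(x)=\tfrac{\kappa}{4}x^4+\OO(|x|^5),\qquad W'(x)=(\kappa+o(1))\,x^3,\qquad W''(x)=\OO(x^2).
\end{equation}

\begin{prop}[Classification]\label{prop:class}
\leavevmode
\begin{itemize}
\item[1.] For $J\le J_c$ the maximiser is unique. At $(h_c,J_c)$ it equals $m_c$.
\item[2.] For $J>J_c$ the point $m_c$ is not a maximiser, and there is at most one maximiser on each side of it.
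\item[3.] Let $(h_0,J_0)\neq(h_c,J_c)$. Each maximiser at $(h_0,J_0)$ extends to an analytic solution $\mu(h,J)$ of $F'=0$. For $(h,J)$ near $(h_0,J_0)$, every maximiser is the value of one of these functions.
\end{itemize}
\end{prop}

\begin{proof}
1. If $t\le0$, then $\Phi''=2t-W''<0$ for $x\ne0$, so $\Phi$ is strictly concave. If $\rho=0$, its stationary point is $x=0$.

2. Let $t>0$. The point $x=0$ violates the inequality in \eqref{eq:conditions}. Suppose that $x,x'$ are maximisers of the same sign with $|x|<|x'|$. Since $W'''$ has the sign of its argument, $W''>W''(x)\ge2t$ between them. Thus $\Phi'$ is strictly decreasing there and cannot vanish at both.

3. If $\Phi''(x)=0$ at a maximiser, then also $\Phi'''(x)=0$. This forces $x=0$ by \eqref{eq:global}, and hence $t=\rho=0$. At $(h_0,J_0)$ every maximiser therefore has $F''<0$. The implicit function theorem gives an analytic branch $\mu$ through it, which is the only solution of $F'=0$ in a neighbourhood of that maximiser. By (C), all maximisers at nearby parameters lie in the union of these neighbourhoods.
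\end{proof}

\subsection{The wall: existence, tangency and asymptote}

\begin{prop}[Existence and uniqueness]\label{prop:wall}
For each $J>J_c$ there is exactly one value $h=\gamma(J)$ at which the maximiser is not unique. At this value there are two maximisers, $m_1(J)<m_c<m_2(J)$. The maximiser is at most $m_1(J)$ for $h<\gamma(J)$, and at least $m_2(J)$ for $h>\gamma(J)$.
\end{prop}

\begin{proof}
Fix $J>J_c$. Consider the set of $h$ admitting a maximiser $\le m_c$ and the set of $h$ admitting a maximiser $\ge m_c$. They cover $\R$ and are closed by (C). Neither is empty, since $F/|h|\to\pm m$ uniformly as $h\to\pm\infty$. As $\R$ is connected, they share a point $\gamma$. By Proposition \ref{prop:class} there are exactly two maximisers $m_1<m_c<m_2$ at $h=\gamma$. If $h>\gamma$ and $m<m_2$, then
\[
F(m,h,J)-F(m_2,h,J)\le(h-\gamma)(m-m_2)<0 .
\]
So for $h>\gamma$ all maximisers are $\ge m_2$, and by Proposition \ref{prop:class} there is only one. The case $h<\gamma$ is symmetric.
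\end{proof}

Set $\Gamma:=\{(\gamma(J),J):J>J_c\}$ and $\overline\Gamma:=\Gamma\cup\{(h_c,J_c)\}$. Thus $\Gamma$ is the set where two maxima have the same height, as in \cite{ACM}. Off $\Gamma$, denote the unique maximiser by $m^*(h,J)$. By (C) and Proposition \ref{prop:wall}, its one-sided limits in $h$ on the wall are
\begin{equation}\label{eq:sides}
m^*(\gamma(J)^-,J)=m_1(J),\qquad m^*(\gamma(J)^+,J)=m_2(J).
\end{equation}

\begin{prop}[Tangency]\label{prop:tangent}
Along $\Gamma$ one has $\rho=\OO(t^2)$ as $t\to0^+$. In particular $\gamma(J)\to h_c$ as $J\to J_c^+$.
\end{prop}

\begin{proof}
On $\Gamma$ there are maximisers of both signs, so we can choose one, $x\ne0$, with $\rho x\le0$. By \eqref{eq:global} and \eqref{eq:conditions},
\[
x^2/2\le W'(x)/x=2t+\rho/x\le2t .
\]
For small $t$ the reflected point $-x$ is therefore in the domain of $\Phi$. By maximality and \eqref{eq:local},
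\[
0\le\Phi(x)-\Phi(-x)=2\rho x-W(x)+W(-x)=-2|\rho|\,|x|+\OO(|x|^5).
\]
Hence $\rho=\OO(x^4)=\OO(t^2)$.
\end{proof}

The next proposition recovers the other properties of the wall found in \cite{ACM}. It is not needed for the exponents.

\begin{prop}[Regularity and asymptote]\label{prop:reg}
The function $\gamma$ is analytic on $]J_c,\infty[$, with $\gamma'=1-m_1-m_2$. It extends to a $C^1$ function on $[J_c,\infty[$, with $\gamma(J_c)=h_c$ and $\gamma'(J_c)=1-2m_c$. Moreover $\gamma(J)\to-1/2$ as $J\to\infty$.
\end{prop}

\begin{proof}
Near a point of $\Gamma$, take the two branches $\mu_1<\mu_2$ of Proposition \ref{prop:class} and set $\Delta:=F(\mu_2,h,J)-F(\mu_1,h,J)$. Locally $\Gamma=\{\Delta=0\}$. Since $F'(\mu_i)=0$,
\[
\partial_h\Delta=\mu_2-\mu_1>0,\qquad\partial_J\Delta=(\mu_2-\mu_1)(\mu_1+\mu_2-1).
\]
The implicit function theorem gives the analyticity and the formula for $\gamma'$. As $J\to J_c^+$, Proposition \ref{prop:tangent} and (C) give $m_1,m_2\to m_c$, and so $\gamma'\to1-2m_c$.

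Now fix $h$ and let $J\to\infty$. Comparing a maximiser $m$ with the endpoints $0$ and $1$ gives
\[
s(m)+hm-Jm(1-m)\geq\max\{-1/2,\,h\}.
\]
Hence $m$ can accumulate only at $0$ or $1$. It can do so at $0$ only if $h\le-1/2$, and at $1$ only if $h\ge-1/2$. By Proposition \ref{prop:wall}, eventually $\gamma(J)<h$ if $h>-1/2$, and $\gamma(J)>h$ if $h<-1/2$.
\end{proof}

\subsection{Critical exponents}

We write $f_1\sim f_2$ when $f_1/f_2\to1$. Cube roots are real. Where a curve in part ii) below meets $\Gamma$, the symbol $m^*$ may stand for either maximiser.

\begin{thm}\label{thm:exponents}
\leavevmode
\begin{itemize}
\item[i)] The function $m^*$ is continuous on $(\R\times\R_+)\smallsetminus\Gamma$ and analytic on $(\R\times\R_+)\smallsetminus\overline\Gamma$.

\item[ii)] Let $(h,J)\to(h_c,J_c)$ along the graph of a $C^2$ function $\eta$ passing through $(h_c,J_c)$. If $h=\eta(J)$ with $\eta'(J_c)=1-2m_c$, and $J\to J_c^+$, then
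\[
|m^*-m_c|\sim\Big(\frac{2\,(J-J_c)}{\kappa}\Big)^{1/2}.
\]
If $h=\eta(J)$ with $\eta'(J_c)=\alpha\neq1-2m_c$, and $J\to J_c$, then
\[
m^*-m_c\sim\Big(\frac{(\alpha+2m_c-1)(J-J_c)}{\kappa}\Big)^{1/3}.
\]
If $J=\eta(h)$ with $\eta'(h_c)=0$, and $h\to h_c$, then
\[
m^*-m_c\sim\Big(\frac{h-h_c}{\kappa}\Big)^{1/3}.
\]

\item[iii)] On the two sides of the wall, as $J\to J_c^+$,
\[
m^*(\gamma(J)^\pm,J)-m_c\sim\pm\Big(\frac{2\,(J-J_c)}{\kappa}\Big)^{1/2}.
\]
\end{itemize}
In particular, the ratio of $\log|m^*-m_c|$ to $\log|J-J_c|$ (to $\log|h-h_c|$ when $J=\eta(h)$) tends to $\boldsymbol\beta=1/2$ along tangent curves and on both sides of the wall, and to $1/\boldsymbol\delta=1/3$ along transversal curves.
\end{thm}

\begin{proof}
Off $\Gamma$ the maximiser is unique, so it is continuous by (C). Off $\overline\Gamma$ it is analytic by part 3 of Proposition \ref{prop:class}. This proves i).

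Let $(h,J)\to(h_c,J_c)$ and let $x$ be any maximiser. By (C), $x\to0$. Hence \eqref{eq:conditions} and \eqref{eq:local} give
\begin{equation}\label{eq:state}
(\kappa+o(1))\,x^3=\rho+2tx,\qquad 2t\le W''(x)=\OO(x^2).
\end{equation}

\emph{Transversal curves.} In the last two cases of ii) we have $\rho\sim(\alpha+2m_c-1)\,t$ and $\rho\sim h-h_c$ respectively. In both cases $t=\OO(|\rho|)$. So $tx=o(|\rho|)$, and \eqref{eq:state} gives $x^3\sim\rho/\kappa$.

\emph{Tangent curves and the wall.} Here $t>0$ and $\rho=\OO(t^2)$, by Taylor's formula for $\eta$ and by Proposition \ref{prop:tangent} respectively. The inequality in \eqref{eq:state} gives $|x|\ge c\sqrt t$ for some $c>0$, so $\rho/x=o(t)$. Dividing the equation in \eqref{eq:state} by $x$ gives $x^2\sim2t/\kappa$. This proves the first case of ii). Together with \eqref{eq:sides} and $m_1<m_c<m_2$, it also proves iii).
\end{proof}

\section*{Appendix. A parametrisation of the wall}

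The $C^2$ regularity of $\gamma$ at $J_c$ was left open in \cite{ACM}. It can be settled by the method of Gibbs and Lekner \cite{Lek} for the van der Waals fluid, which parametrises coexistence by the logarithm of a ratio between the two phases.

\begin{prop}
On $\Gamma$ define $\sigma,\tau>0$ by $e^{2\sigma}=m_2/m_1$ and $e^{2\tau}=(1-m_1)/(1-m_2)$. Then
\begin{gather}
\tau\coth\tau-1=2\,(\sigma\coth\sigma-1),\tag{A1}\\
J=\tfrac14(2\sigma+\tau)(\coth\sigma+\coth\tau),\tag{A2}\\
\gamma(J)=\frac12\log\frac{\sinh^2\tau}{\sinh\sigma\,\sinh(\sigma+\tau)}-\tfrac14(2\sigma+\tau)(\coth\sigma-\coth\tau).\tag{A3}
\end{gather}
Moreover $\gamma$ extends analytically to a neighbourhood of $J_c$.
\end{prop}

\begin{proof}
Put $\ell:=(m_2-m_1)/2$. The definitions of $\sigma$ and $\tau$ give
\begin{gather*}
m_1+m_2=2\ell\coth\sigma,\qquad 2-m_1-m_2=2\ell\coth\tau,\qquad 1/\ell=\coth\sigma+\coth\tau,\\
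\sqrt{m_1m_2}=\ell/\sinh\sigma,\qquad\sqrt{(1-m_1)(1-m_2)}=\ell/\sinh\tau .
\end{gather*}
The difference of the two equations $u(m_i)=\gamma(J)+(2m_i-1)J$ is $2\sigma+\tau=4J\ell$, which is (A2). Their average is (A3). At a stationary point,
\[
F(m)=-\tfrac12\log(1-m)-\tfrac12(1-m)-Jm^2+J/2 .
\]
So $F(m_1)=F(m_2)$ reads $\tau+\ell=J(m_2^2-m_1^2)=(2\sigma+\tau)\,\ell\coth\sigma$. Dividing by $\ell$ gives (A1).

Write $z\coth z-1=L(z^2)$, where $L$ is analytic near $0$ with $L(0)=0$ and $L'(0)=1/3$. As $J\to J_c^+$ we have $\sigma,\tau\to0$, and (A1) gives $\tau^2=L^{-1}(2L(\sigma^2))=2\sigma^2+\OO(\sigma^4)$. Thus $\tau/\sigma$ is an analytic function of $\sigma^2$ near $0$, and so are the right-hand sides of (A2) and (A3). By Theorem \ref{thm:exponents} iii), $\sigma\sim\ell/m_c\sim\sqrt{2t/\kappa}\,/m_c$. The derivative of $J$ with respect to $\sigma^2$ at $0$ is therefore $\kappa m_c^2/2\ne0$. Inverting, $\sigma^2$ and hence $\gamma$ are analytic functions of $J$ near $J_c$.
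\end{proof}

\end{document}
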